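\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathcal Z}
\newcommand{\dM}{\cdot\mathrm d\mathbf M}
\newcommand{\bb}{\mathbf b}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Additive functionals of L\'evy processes]{Arbitrary additive functionals until first passage times for spectrally negative L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

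\begin{abstract}
We solve the two-sided exit problem for a spectrally negative L\'evy process weighted by $\ee^{-A}$, where $A$ is any finite real or complex additive functional. The functional need not be monotone or a semimartingale, and it may depend on the jumps of the process. The identities have the classical form, with scale functions obtained from a Volterra equation. For characteristic functions they hold without any assumption. For Laplace transforms they hold inside every interval for which the transforms converge absolutely, and convergence is decided by an integral test and by the first zero of a scale function.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $X=(X_t)_{t\ge0}$ be a spectrally negative L\'evy process, with first passage times
\[
\tau_a^-=\inf\{t>0: X_t<a\}\quad\text{and}\quad \tau_a^+=\inf\{t>0:X_t>a\}.
\]
The subject of this paper is the pair of transforms
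\[
\E_x\Big[\ee^{-A_{\tau_c^+}};\tau_c^+<\tau_0^-\Big]\quad\text{and}\quad \E_x\Big[\ee^{-A_{\tau_0^-}};\tau_0^-<\tau_c^+\Big],\qquad 0\le x\le c,
\]
where $A$ is an additive functional of $X$. Loeffen, Renaud and Zhou \cite{LRZ} computed them for $A_t=pt+q\int_0^t\ind_{(a,b)}(X_s)\dd s$ with $p,q\ge0$. Li and Palmowski \cite{LP} went on to $\int_0^t\omega(X_s)\dd s$ with $\omega\ge0$ locally bounded, and Li and Zhou \cite{LZ} to finite positive combinations of local times. The most general result known to us is due to Noba and P\'erez \cite{NP}, who allow any mixture of local times by a positive Radon measure. All these functionals are nondecreasing and do not jump when $X$ does. Here we treat every finite additive functional. We first show that each one is described by four deterministic functions, and then compute its scale functions from them.

\medskip

Let us fix the setting. The process $X$ is the coordinate process on the space of c\`adl\`ag paths, with shifts $\theta_t$ and the usual augmented natural filtration $(\mathcal F_t)$. Its law when started from $x$ is $\PP_x$. It has no positive jumps, $-X$ is not a subordinator, and its Laplace exponent is
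\[
\psi(\lambda)=\log\E_0[\ee^{\lambda X_1}]=\gamma\lambda+\tfrac12\sigma^2\lambda^2+\int_0^\infty\big(\ee^{-\lambda z}-1+\lambda z\ind_{\{z\le1\}}\big)\Pi(\dd z).
\]
We write $\sigma B$ for the Brownian part of $X$. We write $N(\dd s,\dd z)$ for the Poisson measure of the jump sizes $z=-\Delta X_s$, and $\tilde N=N-\dd s\,\Pi(\dd z)$. If $\sigma=0$, all terms involving $B$, its integrand $f$, or a factor $\sigma$ are to be omitted.

The scale function $W$ vanishes on $(-\infty,0)$, is positive on $(0,\infty)$, is continuous and nondecreasing on $[0,\infty)$, and has Laplace transform $1/\psi(\lambda)$ for large $\lambda$. If $\sigma>0$, then $W(0)=0$ and $W\in C^1(0,\infty)$. For $l<r$, $x\in[l,r]$ and Borel $\chi\ge0$,
\begin{gather}
\PP_x(\tau_r^+<\tau_l^-)=\frac{W(x-l)}{W(r-l)},\label{exit}\\
\E_x\int_0^{\tau_l^-\wedge\tau_r^+}\chi(X_s)\dd s=\int_l^r\Big(\frac{W(x-l)}{W(r-l)}W(r-y)-W(x-y)\Big)\chi(y)\dd y.\label{green}
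\end{gather}
These facts can be found in \cite{KKR}. The density in \eqref{green} is at most $W(r-l)$. For $l<x<r'<r$ it is bounded away from zero on $(x,r']$.

An \emph{additive functional} is an adapted complex-valued process $A$ with $A_0=0$ and c\`adl\`ag paths such that, for every stopping time $T$,
\[
A_{T+t}=A_T+A_t\circ\theta_T\quad\text{for all }t\ge0\text{ on }\{T<\infty\}.
\]
These properties are required almost surely under each $\PP_x$. Throughout, $c>0$ and $\tau=\tau_0^-\wedge\tau_c^+$.

\subsection{Main results}

The first theorem provides the data in terms of which the identities are written.

\begin{theorem}\label{T:rep}
Let $A$ be an additive functional. There are a bounded Borel function $g$ on $\R$, Borel functions $\omega,f$ on $[0,c]$ and a Borel function $F$ on $[0,c]\times(0,\infty)$, with
\begin{equation}\label{integr}
\int_0^c\Big(|\omega(x)|+|f(x)|^2+\int_0^\infty\big(1\wedge|F(x,z)|^2\big)\Pi(\dd z)\Big)\dd x<\infty,
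\end{equation}
such that for every $x\in[0,c]$, $\PP_x$-a.s.\ for all $t\le\tau$, we have $A_t=g(X_t)-g(X_0)+Y_t$, where
\begin{multline}\label{rep}
Y_t=\int_0^t\omega(X_s)\dd s+\int_0^tf(X_s)\dd B_s+\int_0^t\!\!\int (F\ind_{\{|F|\le1\}})(X_{s-},z)\tilde N(\dd s,\dd z)\\
+\int_0^t\!\!\int (F\ind_{\{|F|>1\}})(X_{s-},z)N(\dd s,\dd z).
\end{multline}
\end{theorem}

We call $(g,\omega,f,F)$ \emph{characteristics} of $A$. They are not unique, and any choice may be used below. For $\re A$ we then use the characteristics $(\re g,\omega_1,\re f,\re F)$, where $\omega_1=\re\omega+\int \re F\,\ind_{\{|\re F|\le1<|F|\}}\Pi(\dd z)$.

Suppose that the large negative jumps of $\re A$ have an exponential moment, in the sense that
\begin{equation}\label{J}
\int_0^c\!\!\int_0^\infty \ee^{-\re F(x,z)}\ind_{\{\re F(x,z)<-1\}}\Pi(\dd z)\dd x<\infty .\tag{J}
\end{equation}
By \eqref{JF} below, this is automatic if the jumps of $\re A$ are bounded from below, and in particular if $A$ is continuous. For a function $u$ on $(-\infty,c]$ and $x\in(0,c)$, put
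\begin{multline*}
\K u(x)=\big(\omega(x)-\tfrac12f(x)^2\big)u(x)+\sigma f(x)u'(x)\\
+\int_0^\infty\Big(\big(1-\ee^{-F(x,z)}\big)u(x-z)-F(x,z)\ind_{\{|F(x,z)|\le1\}}u(x)\Big)\Pi(\dd z).
\end{multline*}
For $y\in[0,c]$, consider on $(-\infty,c]$ the Volterra equations
\begin{equation}\label{volterra}
\begin{split}
w(x,y)&=W(x-y)+\int_0^{x\vee0}W(x-s)\,\K[w(\cdot,y)](s)\,\dd s,\\
v(x)&=1+\int_0^{x\vee0}W(x-s)\,\K v(s)\,\dd s .
\end{split}
\end{equation}
By Lemma \ref{L:volterra}, each has exactly one solution whose image under $\K$ is defined a.e.\ and integrable, and it is obtained by iteration. Write $w(x)=w(x,0)$. The scale functions of $A$ are
\begin{gather}
\W_A(x,y)=\ee^{g(x)-g(y)}w(x,y),\qquad \W_A(x)=\W_A(x,0),\notag\\
\Z_A(x)=\ee^{g(x)-g(0)}\Big\{v(x)-\int_0^c\Big(w(x,y)-\frac{w(x)}{w(x_0)}w(x_0,y)\Big)\rho(y)\dd y\Big\},\label{defZ}
\end{gather}
where $x_0\in(0,c]$ is any point with $w(x_0)\ne0$ and
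\[
\rho(y)=\int_{(y,\infty)}\ee^{-F(y,z)}\big(\ee^{g(0)-g(y-z)}-1\big)\Pi(\dd z).
\]
The integral in \eqref{defZ} is zero if $g$ is constant on $(-\infty,0]$. A change of $x_0$ adds a multiple of $\W_A$ to $\Z_A$, which does not affect \eqref{down} below. Lowering $c$ to any $c'\geq x_0$ merely restricts these functions to a smaller domain.

\begin{theorem}\label{T:exit}
Let $A$ be an additive functional satisfying \eqref{J}, and suppose that $\W_{\re A}$ has no zero in $(0,c]$. Then $\sup_{x\in[0,c]}\E_x[\sup_{t\le\tau}|\ee^{-A_t}|]<\infty$, the function $\W_A$ has no zero in $(0,c]$, and the integral in \eqref{defZ} converges absolutely. For $0\le x\le c$ and $\chi\in L^1(0,c)$,
\begin{align}
\E_x\Big[\ee^{-A_{\tau_c^+}};\tau_c^+<\tau_0^-\Big]&=\frac{\W_A(x)}{\W_A(c)},\label{up}\\
\E_x\Big[\ee^{-A_{\tau_0^-}};\tau_0^-<\tau_c^+\Big]&=\Z_A(x)-\frac{\W_A(x)}{\W_A(c)}\Z_A(c),\label{down}\\
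\E_x\int_0^\tau\ee^{-A_s}\chi(X_s)\dd s&=\int_0^c\Big(\frac{\W_A(x)}{\W_A(c)}\W_A(c,y)-\W_A(x,y)\Big)\chi(y)\dd y.\label{resolvent}
\end{align}
\end{theorem}

If either hypothesis fails, the transforms diverge in the following sense.

\begin{theorem}\label{T:sharp}
Let $A$ be an additive functional.
\begin{itemize}
\item[(i)] If \eqref{J} holds and $\W_{\re A}$ has a zero in $(0,c]$, then $\E_x[|\ee^{-A_\tau}|;\tau_c^+<\tau_0^-]=\infty$ for every $x\in(0,c)$.
\item[(ii)] If \eqref{J} fails, then $\E_x|\exp(-A_{\tau_l^-\wedge\tau_r^+})|=\infty$ whenever $l<x<0$ and $r>c$.
\end{itemize}
\end{theorem}

We draw three consequences. The first makes no assumption on the characteristics.

\begin{corollary}\label{C:all}
Let $A$ be an additive functional. Suppose that, for some $l<0$ and $r>c$, we have $\E_x|\exp(-A_{\tau_l^-\wedge\tau_r^+})|<\infty$ for all $x\in(l,r)$. Then the conclusions of Theorem \ref{T:exit} hold. In particular they hold for
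\[
A_t=pt+\mathrm i(\lambda_1A^1_t+\dots+\lambda_nA^n_t),\qquad p\ge0,\ \lambda\in\R^n,
\]
for any real additive functionals $A^1,\dots,A^n$. They therefore determine the joint law of $(\tau,A^1_\tau,\dots,A^n_\tau)$ on each of the two exit events.
\end{corollary}

Next we solve \eqref{volterra} in closed form for the occupation time of an interval, taken jointly with the jumps made from that interval. For $p\in\mathbb C$ and a finite complex measure $\kappa$ on $[0,\infty)$, let
\[
W^{(p,\kappa)}=\sum_{n\ge0}(p\delta_0+\kappa)^{*n}*W^{*(n+1)} .
\]
The series converges because $W^{*(n+1)}(x)\le x^nW(x)^{n+1}/n!$ for $x\geq0$. Its Laplace transform is $1/(\psi(\lambda)-p-\int\ee^{-\lambda z}\kappa(\dd z))$ for large $\lambda$. As usual, $W^{(p)}=W^{(p,0)}$ and $Z^{(p)}(x)=1+p\int_0^xW^{(p)}(y)\dd y$ for $x\in\R$.

\begin{corollary}\label{C:interval}
Let $0\le a\le b\le c$ and $p,q\in\mathbb C$. Let $\eta:(0,\infty)\to\mathbb C$ be Borel with $\int(1\wedge|\eta|+|1-\ee^{-\eta}|)\dd\Pi<\infty$, and put
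\[
A_t=pt+q\int_0^t\ind_{(a,b)}(X_s)\dd s+\sum_{s\le t,\ \Delta X_s\ne0}\eta(-\Delta X_s)\ind_{(a,b)}(X_{s-}),\qquad \kappa=q\delta_0+(1-\ee^{-\eta})\Pi .
\]
Then \eqref{J} holds, and with the choice $g=0$ the functions $\W_A$ and $\Z_A$ equal
\begin{equation}\label{closed}
V(x)+\int_a^bW^{(p)}(x-y)(\kappa*V_a)(y)\dd y
\end{equation}
for $V=W^{(p)}$ and $V=Z^{(p)}$ respectively. Here $V_a(x)=V(x)+\int_a^xW^{(p,\kappa)}(x-y)(\kappa*V)(y)\dd y$.
\end{corollary}

For $\eta=0$ these are the functions of \cite{LRZ}. Thus Theorems 1 and 2 of that paper extend to those complex $p,q$ for which their denominator, taken at $(\re p,\re q)$ as a function of the upper barrier, has no zero in $(0,c]$. For all other $p,q$ the upward transform is not absolutely convergent.

Finally, we determine how singular the weight in a weighted occupation time can be. Let $\HH=\R\times L^2(\Pi)$, complexified when needed, with norm $|\cdot|$. For a function $u$ put
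\[
Du(x)=\big(\sigma u'(x),\ z\mapsto u(x-z)-u(x)\big),
\]
so that $|Du(x)|^2=\sigma^2|u'(x)|^2+\int|u(x-z)-u(x)|^2\Pi(\dd z)$. We say that $u$ has \emph{finite energy} if $\sigma u$ is locally absolutely continuous and $\int_{-\infty}^r|Du(x)|^2\dd x<\infty$ for all $r\in\R$.

\begin{corollary}\label{C:distr}
Let $\nu$ be a real Schwartz distribution with compact support, and let $g=W*\nu$. Let $\mu_n$ be smooth probability densities supported in $(-1/n,1/n)$. The following are equivalent.
\begin{itemize}
\item[(i)] The processes $\int_0^t(\nu*\mu_n)(X_s)\dd s$ converge in probability under every $\PP_x$, locally uniformly in $t$.
\item[(ii)] $g$ is a continuous function of finite energy.
\end{itemize}
In this case the limit $A^\nu$ is a continuous additive functional. For all $p,q\in\mathbb C$, the functional $pt+qA_t^\nu$ satisfies \eqref{J}, with first characteristic $qg$ on $(-\infty,c]$ and
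\[
\K u=\big(p-\tfrac12q^2\sigma^2g'^2\big)u-q\sigma^2g'u'+\int_0^\infty\Big(\big(1-\ee^{q\nabla_zg}\big)u(\cdot-z)+q\,u\,\nabla_zg\Big)\Pi(\dd z),
\]
where $\nabla_zg=g(\cdot-z)-g$.
\end{corollary}

These results go beyond \cite{LRZ,LP,LZ,NP} in three respects. First, $A$ may be signed or complex, and the range of convergence is identified. Second, $A$ may depend in any way on the jumps of $X$ and may contain stochastic integrals. Third, $A$ need not be a semimartingale, so that principal values of local times and white noise weights are included. When $g=f=F=0$ we have $\K u=\omega u$, and \eqref{volterra} reduces to the equations of \cite{LP}. The functionals of \cite{NP} fall under Corollary \ref{C:all}.

\begin{remark}
Several ideas come from earlier work. For continuous functionals of Brownian motion, Theorem \ref{T:rep} is due to Tanaka \cite{Ta}. For martingale and semimartingale functionals, representations of this kind go back to \cite{KW,CJPS}. Splitting off $g(X_t)-g(X_0)$ in order to handle a weight of unbounded variation is a known device for symmetric Markov processes \cite{Fu,CZ}. The dichotomy in Theorems \ref{T:exit} and \ref{T:sharp}(i) is a relative of the gauge theorem \cite{ChZh}. For $A_t=-qt$ the role of the first zero was found by Bertoin \cite{Be}; see also \cite{NY}. Volterra equations with a first order term appear in \cite{CPRY}. For nondecreasing $A$, the mere existence of a function satisfying \eqref{up} follows from the strong Markov property (cf.\ \cite{No}), and the issue is to compute it.
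\end{remark}

\begin{remark}
Functionals that take the value $+\infty$ are not considered. Also, if the integral in \eqref{J} diverges only at $0$ or at $c$, our results apply to the compact subintervals of $(0,c)$, but not to $[0,c]$ itself.
\end{remark}

Section \ref{S:lemmas} contains the main lemmas. The key one states that $W$ always has finite energy, and it lets us treat processes of bounded and unbounded variation together. Sections \ref{S:rep}--\ref{S:cor} contain the proofs of the theorems and corollaries. Two applications are described in Section \ref{S:appl}.

\section{Main lemmas}\label{S:lemmas}

We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the $L^1$ and $L^2$ norms on $(0,c)$, and extend functions in $L^1(0,c)$ by zero. A dot denotes the bilinear pairing on $\HH$. For a predictable $\HH$-valued process $\xi=(\xi^0,\xi^1)$ we set
\[
\int_0^t\xi_s\dM_s=\int_0^t\xi^0_s\dd B_s+\int_0^t\!\!\int\xi_s^1(z)\tilde N(\dd s,\dd z).
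\]
By \eqref{green} and Doob's inequality, for $x\in[0,c]$,
\begin{equation}\label{basic}
\E_x\int_0^\tau|\phi(X_s)|\dd s\le W(c)\|\phi\|_1,\qquad \E_x\sup_{t\le\tau}\Big|\int_0^tk(X_{s-})\dM_s\Big|^2\le4W(c)\|k\|_2^2 .
\end{equation}
Let $Lu=\gamma u'+\frac12\sigma^2u''+\int(u(\cdot-z)-u+zu'\ind_{\{z\le1\}})\Pi(\dd z)$ be the generator of $X$. If $u$ is smooth and vanishes near $-\infty$, It\^o's formula reads
\begin{equation}\label{ito}
u(X_t)=u(X_0)+\int_0^tLu(X_s)\dd s+\int_0^tDu(X_{s-})\dM_s .
\end{equation}
If moreover $u,u',u''$ grow at most exponentially, Fubini's theorem gives
\begin{equation}\label{laplace}
\int_\R\ee^{-\lambda x}Lu(x)\dd x=\psi(\lambda)\int_\R\ee^{-\lambda x}u(x)\dd x
\end{equation}
for all $\lambda>0$ exceeding the growth rate. In particular, $L(W*\phi)=\phi$ for $\phi\in C_c^\infty(\R)$.

\begin{lemma}\label{L:energy}
The scale function $W$ has finite energy.
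\end{lemma}

\begin{proof}
Let $\mu_n$ be smooth probability densities supported in $(-1/n,0)$, and let $u_n=W*\mu_n$. Then $0\le u_n\le W(\cdot+1)$, and $u_n\to W$ at every point because $W$ is right-continuous. If $\sigma>0$, then $W$ is locally absolutely continuous and $u_n'\to W'$ on $(0,\infty)$. Since $Lu_n=\mu_n\ge0$,
\[
L(u_n^2)=2u_nLu_n+|Du_n|^2\ge|Du_n|^2 .
\]
Fix $\lambda$ larger than twice the exponential growth rate of $W$. By \eqref{laplace},
\[
\int_\R\ee^{-\lambda x}|Du_n(x)|^2\dd x\le\psi(\lambda)\int_\R\ee^{-\lambda x}W(x+1)^2\dd x<\infty .
\]
Since $DW=0$ on $(-\infty,0)$, Fatou's lemma completes the proof.
\end{proof}

For $\phi\in L^1(0,c)$, the function $W*\phi$ is continuous and $D(W*\phi)=(DW)*\phi$ a.e. Hence, by Minkowski's inequality,
\begin{equation}\label{young}
|W*\phi(x)|\le W(x)\int_0^x|\phi(y)|\dd y,\qquad \|D(W*\phi)\|_2\le\|DW\|_2\|\phi\|_1 .
\end{equation}

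\begin{lemma}\label{L:ito}
Let $u=\alpha+\beta W+W*\phi$ with $\alpha,\beta\in\mathbb C$ and $\phi\in L^1(0,c)$. For $x\in[0,c]$, $\PP_x$-a.s.,
\[
u(X_t)=u(x)+\int_0^t\phi(X_s)\dd s+\int_0^tDu(X_{s-})\dM_s,\qquad t\le\tau .
\]
Moreover, $u(X_\tau)=\alpha$ a.s.\ on $\{\tau_0^-<\tau_c^+\}$.
\end{lemma}

\begin{proof}
For $u=W*\phi$ with $\phi\in C_c^\infty(0,c)$ the formula is \eqref{ito}. It extends to $\phi\in L^1(0,c)$ by \eqref{basic} and \eqref{young}. For $u=W$, apply \eqref{ito} to the functions $u_n$ of the previous proof. We have $Lu_n=0$ on $[0,c]$ and $u_n\to W$ pointwise. By Lemma \ref{L:energy}, $Du_n=(DW)*\mu_n\to DW$ in $L^2((0,c);\HH)$, so \eqref{basic} allows us to pass to the limit.

In particular $\E_xW(X_\tau)=W(x)$. Comparing with \eqref{exit} gives $W(X_\tau)=0$ a.s.\ on $\{\tau_0^-<\tau_c^+\}$. The last claim now follows from \eqref{young}.
\end{proof}

For the rest of this section, $(\omega,f,F)$ satisfies \eqref{integr} and \eqref{J}. Define on $(0,c)$
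\begin{gather*}
\bb=\big(-f,\ (\ee^{-F}-1)\ind_{\{|F|\le1\}}\big),\qquad m_0=\omega-\tfrac12f^2-\int(\ee^{-F}-1+F)\ind_{\{|F|\le1\}}\Pi(\dd z),\\
m=|m_0|+\int|\ee^{-F}-1|\ind_{\{|F|>1\}}\Pi(\dd z).
\end{gather*}
The set $\{|F|>1\}$ has finite $\dd x\,\Pi(\dd z)$-measure, so $\|\bb\|_2<\infty$ and $\|m\|_1<\infty$. Rearranging the definition of $\K$ gives
\begin{equation}\label{K2}
\K u(x)=m_0(x)u(x)-\bb(x)\cdot Du(x)+\int\big(1-\ee^{-F(x,z)}\big)\ind_{\{|F(x,z)|>1\}}u(x-z)\Pi(\dd z).
\end{equation}
Consequently,
\begin{equation}\label{Kbound}
|\K u(x)|\le m(x)\sup_{y\le x}|u(y)|+|\bb(x)|\,|Du(x)| .
\end{equation}

\begin{lemma}\label{L:volterra}
Each equation in \eqref{volterra} has a unique solution whose image under $\K$ is in $L^1(0,c)$. The function $w(x,y)$ is bounded and Borel, and vanishes for $x<y$. The functions $w(\cdot)$ and $v$ are continuous on $[0,c]$, and $w(x)/W(x)\to1$ as $x\downarrow0$. For $\chi\in L^1(0,c)$, the function $U_\chi=\int_0^cw(\cdot,y)\chi(y)\dd y$ satisfies $U_\chi=W*(\chi+\K U_\chi)$, with $\K U_\chi\in L^1(0,c)$.
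\end{lemma}

\begin{proof}
Let $\T\phi=\K(W*\phi)$. By \eqref{young} and \eqref{Kbound}, for every interval $I\subset(0,c)$,
\[
\|\ind_I\T\phi\|_1\le\big(W(c)\|\ind_Im\|_1+\|DW\|_2\|\ind_I\bb\|_2\big)\|\phi\|_1 .
\]
Split $(0,c)$ into finitely many intervals on each of which the factor in parentheses is at most $1/2$. The restriction of $\T\phi$ to $(0,s)$ depends only on the restriction of $\phi$ to $(0,s)$. So $\T$ is a bounded block triangular operator on $L^1(0,c)$ whose diagonal blocks have norm at most $1/2$. Its spectral radius is thus at most $1/2$, and $(1-\T)^{-1}=\sum_{n\ge0}\T^n$.

Let $u_0=1$ or $u_0=W(\cdot-y)$. By \eqref{Kbound} and Lemma \ref{L:energy}, $\|\K u_0\|_1$ is bounded uniformly in $y\in[0,c]$. The equation $u=u_0+W*\K u$ with $\K u\in L^1(0,c)$ is equivalent to $u=u_0+W*\phi$ with $\phi=\K u_0+\T\phi$. Its only solution is therefore
\[
u=u_0+W*\sum_{n\geq0}\T^n\K u_0 .
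\]
The stated properties of $w$ and $v$ follow from this formula and \eqref{young}. Finally, Fubini's theorem gives $\int_0^c\K[W(\cdot-y)]\chi(y)\dd y=\T\chi$. Hence $U_\chi=W*\phi$ with $\phi=\sum_{n\ge0}\T^n\chi$, and $\phi=\chi+\T\phi=\chi+\K U_\chi$.
\end{proof}

Let $\Lambda_t=\ee^{-Y_t}$, with $Y$ as in \eqref{rep}. By It\^o's formula, for $t\le\tau$,
\begin{equation}\label{Lambda}
\Lambda_t=1+\int_0^t\Lambda_{s-}\dd(S_s+R_s),
\end{equation}
where
\[
S_t=\int_0^t\bb(X_{s-})\dM_s,\qquad R_t=\int_0^t\!\!\int\big((\ee^{-F}-1)\ind_{\{|F|>1\}}\big)(X_{s-},z)N(\dd s,\dd z)-\int_0^tm_0(X_s)\dd s .
\]

\begin{lemma}\label{L:mart}
Let $u$ and $\phi$ be as in Lemma \ref{L:ito}. For $x\in[0,c]$, the process
\[
\Lambda_{t\wedge\tau}u(X_{t\wedge\tau})-\int_0^{t\wedge\tau}\Lambda_s(\phi-\K u)(X_s)\dd s
\]
is a $\PP_x$-local martingale.
\end{lemma}

\begin{proof}
By the product rule and \eqref{Lambda},
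\[
\dd\big(\Lambda u(X)\big)=\Lambda_-\big(\dd u(X)+u(X)_-\,\dd(S+R)+\dd[u(X),S]+\dd[u(X),R]\big).
\]
By Lemma \ref{L:ito} and \eqref{basic}, each of the four terms in parentheses is the differential of a martingale plus an absolutely continuous drift. As functions of the position, the four drifts are
\begin{gather*}
\phi,\qquad u\int(\ee^{-F}-1)\ind_{\{|F|>1\}}\Pi(\dd z)-m_0u,\\
\bb\cdot Du,\qquad \int(\ee^{-F}-1)\ind_{\{|F|>1\}}\big(u(\cdot-z)-u\big)\Pi(\dd z).
\end{gather*}
Their sum is $\phi-\K u$ by \eqref{K2}. Since $\Lambda_-$ is locally bounded, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{T:rep}}\label{S:rep}

We use the martingale representation theorem for L\'evy processes (\cite{KW}, \cite[Theorem III.4.34]{JS}). It says that under $\PP_x$ every $L^2$-bounded martingale has the form $M_0+\int_0^t\xi_s\dM_s$, with $\xi$ predictable and $\E_x\int_0^\infty|\xi_s|^2\dd s<\infty$. In particular, such a martingale jumps only when $X$ does.

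Fix $l<r$, and put $\zeta=\tau_l^-\wedge\tau_r^+$ and $A^*=\sup_{t\le\zeta}|A_t|$. The time $\zeta$ is a.s.\ finite, and $\zeta=T+\zeta\circ\theta_T$ whenever $T\le\zeta$.

\begin{lemma}\label{L:tight}
Let $A$ be an additive functional, and let $\zeta'=\tau_{l-1}^-\wedge\tau_r^+$.
\begin{itemize}
\item[(i)] For every $K>0$,
\[
\sup_{x\in\R}\PP_x(A^*>K)\le\frac{W(r-l+1)}{W(1)}\,\PP_l\Big(\sup_{t\le\zeta'}|A_t|>K/2\Big).
\]
In particular the left side tends to $0$ as $K\to\infty$.
\end{itemize}
Now let $K>0$ be such that $\sup_x\PP_x(A^*>K)\le1/2$, and let $x\in\R$.
\begin{itemize}
\item[(ii)] If $|\Delta A|\le K'$ on $[0,\zeta]$ $\PP_x$-a.s., then $\E_x[(A^*)^2]\le6(K+K')^2$.
\item[(iii)] $\PP_x$-a.s., $|\Delta A_t|\le2K$ at every $t\le\zeta$ with $\Delta X_t=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $x\notin[l,r]$ we have $\zeta=0$. Let $x\in[l,r]$. Under $\PP_l$, the event $\{\tau_x^+<\tau_{l-1}^-\}$ has probability at least $W(1)/W(r-l+1)$. On it, $X_{\tau_x^+}=x$ and $A^*\circ\theta_{\tau_x^+}\le2\sup_{t\le\zeta'}|A_t|$. Apply the strong Markov property at $\tau_x^+$.

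(ii) For $n\ge1$, let $T_n$ be the first time $|A|$ exceeds $n(K+K')$. On $\{T_n\le\zeta\}$ we have $|A_{T_n}|\le n(K+K')+K'$. So $A^*>(n+1)(K+K')$ forces both $T_n<\zeta$ and $A^*\circ\theta_{T_n}>K$. By induction, $\PP_x(A^*>n(K+K'))\le2^{-n}$. It remains to note that $\sum_{n\ge0}(2n+1)2^{-n}=6$.

(iii) Let $T>0$ be the first time at which $|\Delta A|>2K$ and $\Delta X=0$. Let $E=\{T\le\zeta\}$, and let $M$ be the c\`adl\`ag martingale $\PP_x(E\mid\mathcal F_t)$. On $\{t<T\wedge\zeta\}$ the event $E$ implies $A^*\circ\theta_t>K$, so $M_t\le1/2$ there. On $E$ we thus have $M_{T-}\le1/2$ and $M_T=1$, although $X$ is continuous at $T$. Hence $\PP_x(E)=0$.
\end{proof}

\begin{lemma}\label{L:bounded}
Let $A$ be a real additive functional whose jumps on $[0,\zeta]$ are bounded by a constant. There are a bounded Borel function $g$ and a function $k\in L^2_{\rm loc}((l,r);\HH)$ such that, for all $x\in(l,r)$, $\PP_x$-a.s.,
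\[
A_t=g(X_t)-g(X_0)+\int_0^tk(X_{s-})\dM_s,\qquad t\le\zeta .
\]
\end{lemma}

\begin{proof}
Put $g(x)=-\E_xA_\zeta$. This function is bounded by Lemma \ref{L:tight} and vanishes outside $[l,r]$. For $l<x<y<r$, the strong Markov property gives
\[
g(x)=-\E_x\big[A_{\tau_l^-\wedge\tau_y^+}\big]+\frac{W(x-l)}{W(y-l)}g(y).
\]
As $y\mapsto\tau_y^+$ is nondecreasing and right-continuous, dominated convergence shows that $g$ is right-continuous on $(l,r)$. So $g$ is Borel, and
\[
M_t=A_{t\wedge\zeta}-g(X_{t\wedge\zeta})+g(X_0)
\]
is optional. For every finite stopping time $T$ we have $M_T=\E_x[A_\zeta\mid\mathcal F_T]+g(x)$. By the section theorem, $M$ is a c\`adl\`ag $L^2$-bounded martingale under each $\PP_x$. Hence $M_t=\int_0^t\xi_s^x\dM_s$ for some predictable $\xi^x$.

It remains to show that $\xi^x$ is a function of the position. Put $k_n(y)=n\E_y\int_0^{1/n}\xi^y_s\dd s\in\HH$. For $h\in\HH$ let $H_t=\int_0^th\dM_s$, which is a functional of the increments of $X$. Then $k_n(y)\cdot h=n\E_y[M_{1/n}H_{1/n}]$. So $k_n$ is universally measurable, $\HH$ being separable. On $\{t<\zeta\}$ we have $M_{t+s}-M_t=M_s\circ\theta_t$, and $M$ is constant after $\zeta$. By the Markov property,
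\begin{align*}
\ind_{\{t<\zeta\}}k_n(X_t)\cdot h&=n\E_x\big[(M_{t+1/n}-M_t)(H_{t+1/n}-H_t)\mid\mathcal F_t\big]\\
&=\E_x\Big[n\int_t^{t+1/n}\xi^x_s\dd s\,\Big|\,\mathcal F_t\Big]\cdot h .
\end{align*}
Conditional expectation is a contraction and translations are continuous in $L^2$. Therefore
\[
\ind_{\{t<\zeta\}}k_n(X_t)\to\xi_t^x\quad\text{in }L^2(\dd t\otimes\PP_x;\HH).
\]
Taking $x$ close to $l$ and using the lower bound on the density in \eqref{green}, we see that $k_n$ converges in $L^2_{\rm loc}((l,r);\HH)$. Let $k$ be a Borel version of the limit. A subsequence converges to $k$ Lebesgue-a.e. By \eqref{green} again, $\xi^x_t=\ind_{\{t\le\zeta\}}k(X_{t-})$ holds $\dd t\otimes\PP_x$-a.e., for every $x\in(l,r)$.
\end{proof}

\begin{lemma}\label{L:jumps}
\begin{itemize}
\item[(i)] Let $g$ be Borel, and suppose that $V_t=g(X_{t\wedge\zeta})$ is $\PP_x$-a.s.\ c\`adl\`ag. Then $\PP_x$-a.s., $\Delta V_t=g(X_t)-g(X_{t-})$ at every jump time $t\le\zeta$ of $X$.
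\item[(ii)] For every additive functional $A$ there is a Borel function $J$ such that, for all $x\in(l,r)$, $\PP_x$-a.s., $\Delta A_t=J(X_{t-},-\Delta X_t)$ at every jump time $t\le\zeta$ of $X$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The predictable set $\{0<t\le\zeta:V_{t-}\ne g(X_{t-})\}$ consists of jump times of $V$ or of $X$, so it has Lebesgue measure zero. By the compensation formula it carries no atom of $N$.

(ii) We may take $A$ real. The additive functional $C_t=\sum_{s\le t}\arctan(\Delta A_s)(1\wedge|\Delta X_s|^2)$ has bounded jumps. By Lemma \ref{L:bounded} and (i), at the jump times $t\le\zeta$ of $X$ the jump $\Delta C_t$ is a fixed Borel function of $(X_{t-},\Delta X_t)$. The same is then true of $\Delta A_t$.
\end{proof}

We now prove the theorem. Take $l=-1$ and $r=c+1$, and suppose first that $A$ is real. Let
\[
A^1_t=\sum_{s\le t}\Delta A_s\ind_{\{|\Delta A_s|>1,\ \Delta X_s\ne0\}} .
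\]
By Lemma \ref{L:tight}(iii), the additive functional $A-A^1$ has bounded jumps on $[0,\zeta]$. So Lemma \ref{L:bounded} applies to it, and we write $k=(f,F_0)$. With $F_1=J\ind_{\{|J|>1\}}$ we obtain, for $t\le\zeta$,
\begin{equation}\label{rep0}
A_t=g(X_t)-g(X_0)+\int_0^t(f,F_0)(X_{s-})\dM_s+\int_0^t\!\!\int F_1(X_{s-},z)N(\dd s,\dd z).
\end{equation}
The number of jumps of $A^1$ is an additive functional with jumps of size one. By Lemma \ref{L:tight}, its value at $\zeta$ has finite mean under $\PP_{-1/2}$. By the compensation formula and \eqref{green}, the set $\{F_1\ne0\}$ has finite $\dd x\,\Pi(\dd z)$-measure in $[0,c]\times(0,\infty)$. Adding real and imaginary parts gives \eqref{rep0}, with the same integrability properties, for complex $A$.

Finally put $F=F_0+F_1$ and $\omega=\int(F\ind_{\{|F|\le1\}}-F_0)\Pi(\dd z)$. Both $1\wedge|F|^2$ and $|F\ind_{\{|F|\le1\}}-F_0|$ are at most $|F_0|^2+2\cdot\ind_{\{F_1\ne0\}}$. So \eqref{integr} holds, and \eqref{rep0} takes the form \eqref{rep}. \qed

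\medskip

We record one more fact. Let $l<0$ and $r>c$, and let $(g,\omega,f,F)$ be any characteristics of $A$. The process $g(X)=A-Y+g(X_0)$ is c\`adl\`ag on $[0,\tau]$. Lemma \ref{L:jumps}(i) for the interval $[0,c]$, the compensation formula and \eqref{green} then give
\begin{equation}\label{JF}
J(y,z)=F(y,z)+g(y-z)-g(y)\quad\text{for $\dd y\,\Pi(\dd z)$-a.e. }(y,z)\in(0,c)\times(0,\infty).
\end{equation}

\section{Proof of Theorem \ref{T:exit}}

The main point is that the local martingales of Lemma \ref{L:mart} are uniformly integrable. Below, $C$ denotes constants that do not depend on $x\in[0,c]$.

\subsection*{Step 1}
Suppose that $A$ and its characteristics are real. By Lemma \ref{L:volterra} and the hypothesis, $w>0$ on $(0,c]$. Since $v$ is continuous and equals $1$ on $(-\infty,0]$, we can choose $\beta>0$ such that $u=v+\beta w\ge1/2$ on $(-\infty,c]$. By Lemma \ref{L:mart}, $\Lambda u(X)$ stopped at $\tau$ is a positive local martingale. Hence
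\begin{equation}\label{super}
\E_x\Lambda_T\le2u(x)\quad\text{for all stopping times }T\le\tau .
\end{equation}
Let $0\le\chi\in L^1(0,c)$ and $C_0=\sup_{x,y}|w(x,y)|$. The function $V=2C_0\|\chi\|_1u-U_\chi$ is nonnegative. By Lemmas \ref{L:volterra} and \ref{L:mart}, the process $\Lambda_tV(X_t)+\int_0^t\Lambda_s\chi(X_s)\dd s$, stopped at $\tau$, is a nonnegative local martingale. Therefore
\begin{equation}\label{resbound}
\E_x\int_0^\tau\Lambda_s\chi(X_s)\dd s\le V(x)\le C\|\chi\|_1 .
\end{equation}

\subsection*{Step 2}
We remain in the real case. Applying \eqref{resbound} to $m$ and to $|\bb|^2$ gives
\[
\E_x\int_0^\tau\Lambda_{s-}|\dd R_s|\le C,\qquad \E_x\int_0^\tau\Lambda_{s-}\dd[S]_s\le C .
\]
Let $T_n=\tau\wedge\inf\{t:\Lambda_t>n\}$ and $a_n=\E_x\sup_{t\le T_n}\Lambda_t$. By \eqref{super}, $a_n\le n+2u(x)<\infty$. By \eqref{Lambda}, Davis' inequality and the Cauchy--Schwarz inequality,
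\begin{align*}
a_n&\le C+C\,\E_x\Big[\Big(\int_0^{T_n}\Lambda_{s-}^2\dd[S]_s\Big)^{1/2}\Big]\\
&\le C+C\,\E_x\Big[\Big(\sup_{t\le T_n}\Lambda_t\int_0^\tau\Lambda_{s-}\dd[S]_s\Big)^{1/2}\Big]\le C+Ca_n^{1/2}.
\end{align*}
So $a_n\le C$. Letting $n\to\infty$ gives $\E_x\sup_{t\le\tau}\Lambda_t\le C$.

\subsection*{Step 3}
Now let $A$ be complex. Since $|\Lambda|=\ee^{-\re Y}$, Steps 1 and 2 applied to $\re A$ give
\[
\E_x\sup_{t\le\tau}|\Lambda_t|\le C,\qquad \E_x\int_0^\tau|\Lambda_s\chi(X_s)|\dd s\le C\|\chi\|_1 .
\]
As $\ee^{-A_t}=\ee^{g(x)-g(X_t)}\Lambda_t$ and $g$ is bounded, this proves the first assertion of the theorem. It also shows that the local martingales of Lemma \ref{L:mart} are dominated by integrable variables, so optional stopping at $\tau$ applies.

Taking $u=w$, and using the last claim of Lemma \ref{L:ito}, we get
\begin{equation}\label{upY}
w(x)=w(c)\,\E_x[\Lambda_\tau;\tau_c^+<\tau_0^-].
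\end{equation}
Since $w(x)\ne0$ for small $x>0$, it follows that $w(c)\ne0$. The same argument applies to every $c'\in(0,c]$, so $w$ has no zero in $(0,c]$. Taking $u=v$ and $u=U_\chi$, and using \eqref{upY}, we get
\begin{gather}
\E_x[\Lambda_\tau;\tau_0^-<\tau_c^+]=v(x)-\frac{w(x)}{w(c)}v(c),\label{downY}\\
\E_x\int_0^\tau\Lambda_s\chi(X_s)\dd s=\int_0^cG(x,y)\chi(y)\dd y,\qquad G(x,y):=\frac{w(x)}{w(c)}w(c,y)-w(x,y).\label{resY}
\end{gather}
Now \eqref{up} follows from \eqref{upY}, and \eqref{resolvent} follows from \eqref{resY} applied to $\ee^{-g}\chi$.

\subsection*{Step 4}
On $\{\tau_0^-<\tau_c^+\}$ we have
\[
\ee^{-A_\tau}=\ee^{g(x)-g(0)}\Big(\Lambda_\tau+\Lambda_\tau\big(\ee^{g(0)-g(X_\tau)}-1\big)\ind_{\{X_\tau<0\}}\Big).
\]
If $X_\tau<0$, then $X$ makes a jump of size $z>X_{\tau-}$ at time $\tau$, and $\Lambda_\tau=\Lambda_{\tau-}\ee^{-F(X_{\tau-},z)}$. The compensation formula gives $\E_x\int_0^\tau|\Lambda_s\rho(X_s)|\dd s\le C\,\E_x|\Lambda_\tau|<\infty$, and
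\[
\E_x\big[\Lambda_\tau\big(\ee^{g(0)-g(X_\tau)}-1\big);X_\tau<0\big]=\E_x\int_0^\tau\Lambda_s\rho(X_s)\dd s .
\]
Applying \eqref{resY} to all bounded $\chi$ with $|\chi|\le|\rho|$ shows that $\int_0^c|G(x,y)\rho(y)|\dd y<\infty$. By dominated convergence, \eqref{resY} then holds for $\chi=\rho$. Together with \eqref{downY}, this yields
\begin{equation}\label{down2}
\E_x\big[\ee^{-A_\tau};\tau_0^-<\tau_c^+\big]=\ee^{g(x)-g(0)}\Big(v(x)-\frac{w(x)}{w(c)}v(c)+\int_0^cG(x,y)\rho(y)\dd y\Big).
\end{equation}
Let $Q(x,y)=w(x,y)-w(x)w(x_0,y)/w(x_0)$ be the kernel in \eqref{defZ}. Then
\[
Q(x,y)=\frac{w(x)}{w(x_0)}G(x_0,y)-G(x,y),\qquad G(x,y)=\frac{w(x)}{w(c)}Q(c,y)-Q(x,y).
\]
The first identity shows that the integral in \eqref{defZ} converges absolutely. The second turns \eqref{down2} into \eqref{down}. \qed

\section{Proof of Theorem \ref{T:sharp}}

Both statements concern $\re A$ only, so we take $A$ and its characteristics real.

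\medskip
(i). Let $c_0\in(0,c]$ be the first positive zero of $w$, and put $h(x)=\E_x[\ee^{-A_\tau};\tau_c^+<\tau_0^-]$. For $0<x<y<c_0$, the strong Markov property and Theorem \ref{T:exit} on $[0,y]$ give
\[
h(x)=\frac{\W_A(x)}{\W_A(y)}\,h(y).
\]
By Lemma \ref{L:tight}(i) we can choose $K$ such that $\PP_y(|A_\tau|>K)\le W(x)/(2W(c))$ for all $y$. By \eqref{exit}, $h(y)\ge\ee^{-K}W(x)/(2W(c))$ for $y\in(x,c_0)$. As $y\uparrow c_0$ we have $\W_A(y)\to0$, because $w$ is continuous and $g$ is bounded. Hence $h=\infty$ on $(0,c_0)$.

Next we show that $\sigma>0$ or $\Pi((0,c_0))>0$. Otherwise, on the event $\{\tau_{c_0}^+<\tau_0^-\}$, the process moves linearly and without jumps until $\tau_{c_0}^+$. By \eqref{rep}, $A_{\tau_{c_0}^+}$ is then a.s.\ constant on that event. This contradicts the previous paragraph applied with $c=c_0$.

Now let $x\in[c_0,c)$. We claim that $\PP_x(t<\tau,\ 0<X_t<c_0)>0$ for small $t>0$. If $\sigma>0$, then with positive probability $x+\sigma B$ stays close to the straight line from $x$ to $c_0/2$ during $[0,t]$, while the independent remainder of $X$ stays close to zero. If $\sigma=0$, pick $z_0\in(0,c_0)$ in the support of $\Pi$, and an integer $n$ with $x-nz_0\in(0,c_0)$. With positive probability, $X$ makes exactly $n$ jumps of size close to $z_0$ during $[0,t]$, while the remainder stays close to zero. This proves the claim. The Markov property at time $t$ now gives $h(x)=\infty$.

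\medskip
(ii). We use the notation of Section \ref{S:rep}. Let $K=1+2\sup|g|$ and
\[
j(y)=\int\big(\ee^{-J(y,z)}-1\big)\ind_{\{J(y,z)<-K\}}\Pi(\dd z).
\]
Since \eqref{J} fails and $\{|F|>1\}$ has finite measure, $\ee^{-F}$ has infinite integral over $\{F<-2K\}$. By \eqref{JF}, $\int_0^cj(y)\dd y=\infty$.

Let $\mathcal S$ be the locally finite set of jump times $s$ of $X$ with $\Delta A_s<-K$. Let $\hat A$ be the additive functional obtained by removing these jumps from $A$. Then
\[
\ee^{-A_\zeta}\ge\ee^{-\hat A_\zeta}\sum_{s\in\mathcal S,\ s\le\zeta}\big(\ee^{-\Delta A_s}-1\big).
\]
By Lemma \ref{L:tight}(i), $\delta=\inf_y\E_y\ee^{-\hat A_\zeta}>0$. The strong Markov property at the times in $\mathcal S$, followed by the compensation formula, gives
\begin{equation}\label{lower}
\E_x\ee^{-A_\zeta}\ge\delta\,\E_x\int_0^\zeta\ee^{-\hat A_s}j(X_s)\dd s .
\end{equation}
Let $\chi=(j\wedge n)\ind_{(0,c)}$ and $\Gamma=\int_0^\zeta\chi(X_s)\dd s$. Since $l<x<0$ and $r>c$, \eqref{green} gives $\E_x\Gamma\ge\delta_1\|\chi\|_1$, with $\delta_1>0$ independent of $n$. Together with the Markov property, it also gives $\E_x\Gamma^2\le2W(r-l)^2\|\chi\|_1^2$. Choose $K'$ such that $2W(r-l)^2\PP_x(\hat A^*>K')\le\delta_1^2/4$. By the Cauchy--Schwarz inequality, $\E_x[\Gamma;\hat A^*\le K']\ge\delta_1\|\chi\|_1/2$. So the right side of \eqref{lower} is at least $\delta\delta_1\ee^{-K'}\|\chi\|_1/2$, which tends to infinity with $n$. \qed

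\section{Proof of corollaries}\label{S:cor}

\subsection{Proof of Corollary \ref{C:all}}
Condition \eqref{J} holds by Theorem \ref{T:sharp}(ii). By Lemma \ref{L:tight}(i), $\delta=\inf_y\E_y|\ee^{-A_\zeta}|>0$. The strong Markov property at $\tau$ gives $\delta\,\E_x|\ee^{-A_\tau}|\le\E_x|\ee^{-A_\zeta}|<\infty$ for $x\in(0,c)$. By Theorem \ref{T:sharp}(i), $\W_{\re A}$ has no zero in $(0,c]$, so Theorem \ref{T:exit} applies. In the special case stated, $|\ee^{-A}|\le1$. \qed

\subsection{Proof of Corollary \ref{C:interval}}
We can take $g=f=0$, $F(x,z)=\ind_{(a,b)}(x)\eta(z)$ and $\omega=p+\ind_{(a,b)}(q+\int\eta\ind_{\{|\eta|\le1\}}\dd\Pi)$. Then \eqref{integr} and \eqref{J} hold, $\rho=0$, and
\[
\K u=pu+\ind_{(a,b)}\,(\kappa*u).
\]
Let $\phi=\ind_{(a,\infty)}(\kappa*V)$. The function $V_a-V=W^{(p,\kappa)}*\phi$ vanishes on $(-\infty,a]$, so $\ind_{(a,\infty)}(\kappa*V_a)=\phi+\kappa*W^{(p,\kappa)}*\phi$. Laplace transforms show that $W^{(p,\kappa)}=W^{(p)}+W^{(p)}*\kappa*W^{(p,\kappa)}$. Hence
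\[
V_a=V+W^{(p)}*\big(\ind_{(a,\infty)}(\kappa*V_a)\big).
\]
The function $u$ defined by \eqref{closed} therefore agrees with $V_a$ on $(-\infty,b]$, and so
\[
u=V+W^{(p)}*\big(\ind_{(a,b)}(\kappa*u)\big).
\]
Now use $W^{(p)}=W+pW*W^{(p)}$ and $Z^{(p)}=1+pW*(\ind_{(0,\infty)}Z^{(p)})$. They give $u=W+W*\K u$ when $V=W^{(p)}$, and $u=1+W*\K u$ when $V=Z^{(p)}$. We conclude by the uniqueness in Lemma \ref{L:volterra}. \qed

\subsection{Proof of Corollary \ref{C:distr}}
Let $g_n=g*\mu_n=W*(\nu*\mu_n)$. By \eqref{ito},
\begin{equation}\label{An}
A^n_t:=\int_0^t(\nu*\mu_n)(X_s)\dd s=g_n(X_t)-g_n(X_0)-\int_0^tDg_n(X_{s-})\dM_s .
\end{equation}
Choose $l$ such that all $g_n$ vanish on $(-\infty,l+1]$, take any $r>l+2$, and use the notation of Section \ref{S:rep}.

Assume (ii). Then $g_n\to g$ uniformly on $(-\infty,r]$, and $Dg_n=(Dg)*\mu_n\to Dg$ in $L^2((-\infty,r);\HH)$. By \eqref{An}, \eqref{green} and Doob's inequality,
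\begin{equation}\label{cauchy}
\sup_x\E_x\sup_{t\le\zeta}|A^n_t-A^{n'}_t|^2\to0\qquad(n,n'\to\infty).
\end{equation}
The interval $[l,r]$ can be arbitrarily large, so (i) holds. By a diagonal argument, a single subsequence converges locally uniformly in $t$, a.s.\ under every $\PP_x$. The set of paths on which it converges is stable under the shifts. Hence the limit $A^\nu$ is a continuous additive functional, and
\[
A^\nu_t=g(X_t)-g(X_0)-\int_0^tDg(X_{s-})\dM_s .
\]
So $pt+qA^\nu_t$ has the characteristics $qg(\cdot\wedge c)$, $f=-q\sigma g'$, $F=-q\nabla_zg$ and $\omega=p-\int F\ind_{\{|F|>1\}}\Pi(\dd z)$. As $F$ is bounded, \eqref{J} holds. Substitution gives the stated form of $\K$.

Assume (i). Lemma \ref{L:tight}(i), and then Lemma \ref{L:tight}(ii) with $K'=0$ and $K$ arbitrarily small, apply to $A^n-A^{n'}$ and give \eqref{cauchy}. By \eqref{An} and \eqref{exit},
\[
\E_xA^n_\zeta=\frac{W(x-l)}{W(r-l)}g_n(r)-g_n(x),\qquad x\in[l,r],
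\]
and the left side converges uniformly in $x$. The choice $x=l+1$ shows that $g_n(r)$ converges. Hence $g_n$ converges uniformly on $(-\infty,r]$, and since $r$ is arbitrary, $g$ is a continuous function. The stochastic integrals in \eqref{An}, taken at $t=\zeta$, now converge in $L^2(\PP_{l+1})$. By \eqref{green}, $Dg_n$ converges in $L^2((-\infty,r-1);\HH)$. It follows that $\sigma g$ is locally absolutely continuous and that the limit is $Dg$. So $g$ has finite energy. \qed

\section{Applications}\label{S:appl}

\subsection{An Omega model with bankruptcy triggered by claims}
Let $X$ be the surplus of an insurer, with $\psi'(0+)>0$. Suppose that bankruptcy is immediate below $0$ and occurs at rate $q\geq0$ while $X\in(0,b)$. Up to a translation, this is the model of \cite[Section 6.2]{LRZ}. Suppose in addition that a claim of size $z$ arriving while $X\in(0,b)$ causes bankruptcy with probability $\pi(z)<1$, where $\int\pi\,\dd\Pi<\infty$. This mechanism acts at the jump times of $X$, so it is not given by a mixture of local times.

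The survival probability from $x\ge0$ is the limit of \eqref{up} as $c\to\infty$, for the functional of Corollary \ref{C:interval} with $a=p=0$ and $\eta=-\log(1-\pi)$. Here $\kappa=q\delta_0+\pi\Pi$, and for $V=W$ we have $V_0=W^{(0,\kappa)}$. Since $W(\infty)=1/\psi'(0+)$, the survival probability equals
\[
\psi'(0+)\,\frac{W(x)+\int_0^bW(x-y)\,(\kappa*W^{(0,\kappa)})(y)\,\dd y}{1+\int_0^b(\kappa*W^{(0,\kappa)})(y)\,\dd y}.
\]

\subsection{Occupation times with singular weights}
First let $\psi(\lambda)=\lambda^\alpha$ with $1<\alpha\le2$. Then condition (ii) of Corollary \ref{C:distr} says that $g$ lies in the Sobolev space $H_{\rm loc}^{\alpha/2}(\R)$. To the right of the support of $\nu$, the function $g$ is smooth, and it and its derivatives grow at most polynomially at infinity. So (ii) is equivalent to $\ee^{-x}g\in H^{\alpha/2}(\R)$. The Fourier transform of $\ee^{-x}W(x)$ is $(1+\mathrm i\xi)^{-\alpha}$. Hence the admissible compactly supported weights are exactly those in $H^{-\alpha/2}(\R)$. They include smooth cut-offs of $\mathrm{p.v.}\,(x-a)^{-1}$, and of the fractional derivatives of $\delta_a$ of order less than $(\alpha-1)/2$. The corresponding functionals are classical \cite{FG}, and Theorem \ref{T:exit} gives their laws at the exit time.

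Now let $X$ be any spectrally negative L\'evy process. Let $\beta$ be an independent Brownian motion on $[0,1]$ started at $0$, extended to $\R$ continuously and constantly on each side. Take $\nu=\beta'$, which is white noise on $[0,1]$. Then $g(x)=\int_{[0,\infty)}\beta(x-y)W(\dd y)$ is continuous. For each $x$ it equals the Wiener integral $\int_0^1W(x-y)\dd\beta(y)$. The It\^o isometry, together with the stochastic Fubini theorem when $\sigma>0$, gives for $r>0$
\[
\E\int_{-\infty}^r|Dg(x)|^2\dd x\le\int_0^r|DW(x)|^2\dd x ,
\]
which is finite by Lemma \ref{L:energy}. So Corollary \ref{C:distr} applies to almost every realisation of the noise, whatever the L\'evy triplet. The functional $A^\nu$ is an analogue of the Kesten--Spitzer process in Brownian scenery \cite{KS}. Theorem \ref{T:exit} gives the law of $(\tau,A^\nu_\tau)$ conditionally on the scenery.

\end{document}
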